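# Photoacoustic tomography with thermodynamic attenuation: arbitrary coupling and unknown initial temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta and Montalto proved that boundary pressure data stably determine the initial pressure in a coupled wave–heat system, provided that the coupling is small and the initial temperature is a known multiple of the initial pressure. We remove the smallness assumption, with the same geometric condition and observation time. We need the relation between temperature and pressure only near one point of the detector, and we recover the initial temperature as a second unknown, with Lipschitz stability. An example shows that this local relation cannot be omitted in general. For homogeneous media we also prove uniqueness from arbitrarily small detectors in arbitrarily short time, for sources vanishing near a point of the detector.

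## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded connected domain, and let $\Gamma\subset\partial\Omega$ be nonempty and open. Let $c,\alpha$ be positive Lipschitz functions on $\overline\Omega$. Let $\gamma\in L^\infty(\partial\Omega)$ be nonnegative and vanish off $\Gamma$. Put $Q_\tau=(0,\tau)\times\Omega$ and $\Sigma_\tau=(0,\tau)\times\Gamma$. For $\epsilon\ge0$, the model of [AM] is
$$
\begin{cases}
p_{tt}-c^2\Delta p-\epsilon c^2\Delta\theta=0,\qquad \theta_t-\alpha\Delta\theta-\epsilon p_t=0&\text{in }Q_\tau,\\
\partial_\nu p+\gamma p_t=0,\qquad\partial_\nu\theta=0&\text{on }(0,\tau)\times\partial\Omega,\\
(p,p_t,\theta)|_{t=0}=(p_0,p_1,\theta_0).
\end{cases}\tag{1.1}
$$
Only $p|_{\Sigma_\tau}$ is measured. The conditions of *stress confinement* and *thermal confinement* are
$$p_1=0,\qquad\theta_0=\epsilon p_0.\tag{1.2}$$
As in [AM], we use the geometric control condition of Bardos, Lebeau and Rauch [BLR].

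**(GCC)** The geodesics of $c^{-2}dx^2$ have finite order of contact with $\partial\Omega$. Every generalized ray meets $\Gamma$ at a non-diffractive point before time $\tau_0$, and $\tau>\tau_0$.

### Previous results

Under (GCC), with (1.2) in all of $\Omega$, and for sufficiently small $\epsilon$, Acosta and Montalto [AM] proved
$$\|p_0\|_{H^1(\Omega)}\le C\|p\|_{H^1(\Sigma_\tau)}.\tag{1.3}$$
They raised the problem of removing the smallness condition. They regarded thermal confinement as crucial, because of the smoothing effect of the heat equation. To my knowledge, (1.3) is the best previous result for this problem.

Related results concern other observations or other models. Lebeau and Zuazua [LZ] control a constant-coefficient thermoelastic system from an interior region. Albano and Tataru [AT] prove Carleman and observability estimates that use boundary data of both components. Later photoacoustic results treat damped waves [P], waves with memory [AP] and the Moore–Gibson–Thompson equation [PR]. None of these last three models contains a diffusing field that goes unmeasured.

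### New results

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and set
$$\|p\|_Y=\|p\|_{L^2(\Sigma_\tau)}+\|p_t\|_{L^2(\Sigma_\tau)}\in[0,\infty].$$
Fix any open ball $B$ centred at a point of $\Gamma$, however small, and put $\omega=\Omega\cap B$. Initial data range over $X=H^1(\Omega)\times L^2(\Omega)\times L^2(\Omega)$. We call them *invisible* if $p=0$ on $\Sigma_\tau$.

**Theorem 1.** *Let $c,\alpha,\gamma$ be smooth and assume (GCC).*

**(a)** *For every $\epsilon_1<\infty$ there is $C$ such that, for all $\epsilon\in[0,\epsilon_1]$ and all initial data,*
$$\|p_0\|_{H^1(\Omega)}+\epsilon\|\theta_0\|\le C\Big(\|p\|_Y+\|p_1\|+\epsilon\|\theta_0-\epsilon p_0\|_{L^2(\omega)}\Big).\tag{1.4}$$

**(b)** *For every $\epsilon>0$, the invisible data form a finite-dimensional space. Invisible data that satisfy (1.2) in $\omega$ are zero.*

In particular, (1.3) holds for every $\epsilon$, and no tangential derivatives of the measurement are needed. Moreover, if $\epsilon>0$, $p_1=0$, and thermal confinement holds only in $\omega$, then $p_0$ and $\theta_0$ are both recovered with Lipschitz stability. This is possible because $p_1-\epsilon c^2\alpha^{-1}\theta_0$ acts as the initial velocity of the acoustic wave.

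The second theorem includes all homogeneous media.

**Theorem 2.** *Suppose that $c^2/\alpha$ is constant and $\epsilon>0$.*

**(a)** *Let $\Gamma$ and $\tau>0$ be arbitrary, with no geometric condition. Invisible data that satisfy (1.2) in $\Omega$ and $p_0=0$ in $\omega$ are zero.*

**(b)** *Under the hypotheses of Theorem 1, if $\epsilon\le\sqrt3$, then thermal confinement is unnecessary. All data with $p_1=0$ satisfy*
$$\|p_0\|_{H^1(\Omega)}+\Big\|\theta_0-\frac1{|\Omega|}\int_\Omega\theta_0\Big\|\le C_\epsilon\|p\|_Y.$$

**(c)** *The number $\sqrt3$ is sharp. Let $\Omega$ be the unit ball, $\Gamma=\partial\Omega$ and $c=1$. For each $\epsilon$ in a dense subset of $(\sqrt3,\infty)$, there are a constant $\alpha>0$ and data with $p_1=0$, $p_0\ne0$ that are invisible for all $\tau$.*

Part (a) is false for $\epsilon=0$, by finite speed of propagation. Part (c) shows that the last term of (1.4) cannot be deleted. It also shows that (1.1) can have nonconstant invisible eigenfunctions, so the usual compactness–uniqueness argument does not suffice for Theorem 1.

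**Regularity of the coefficients.** The paper [AM] states its result for $C^2$ coefficients and quotes the required acoustic observability inequality from the literature. We assume smoothness in Theorem 1 because the theorem of [BLR] does. It is used only to obtain the scalar inequality $(H_\kappa)$ of Section 2. We prove Theorem 1 for Lipschitz $c,\alpha$ and bounded $\gamma$ whenever that inequality holds for the relevant values of $\kappa=\epsilon^2$.

**Method.** We first show that invisible solutions are analytic in time. A resolvent bound of exponential order less than one then shows that they form a finite-dimensional space. Finally, an expansion at one boundary point shows that this space contains no nonzero data satisfying (1.2) in $\omega$.

The use of invisible solutions comes from [BLR]. Comparing thermoelastic waves with damped waves goes back to [HLP]. Deducing time analyticity from observability is in the spirit of [LL].

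## 2. Acoustic estimates

Functions may be complex valued. Set
$$\kappa=\epsilon^2,\qquad q=\epsilon\theta,\qquad b=c^2/\alpha.$$
Then (1.1) gives
$$p_{tt}=c^2\Delta(p+q),\quad q_t=\alpha\Delta q+\kappa p_t,\qquad\partial_\nu p+\gamma p_t=0,\quad\partial_\nu q=0.\tag{2.1}$$
We study (2.1) for every $\kappa\ge0$, with state $U=(p,p_t,q)$ and arbitrary data $U_0=(p_0,p_1,q_0)\in X$. In terms of $v=p_t-bq$, the wave equation and its boundary condition read
$$p_t=v+bq,\qquad v_t=c^2\Delta p-\kappa bv-\kappa b^2q,\qquad\partial_\nu p+\gamma v=-\gamma bq.\tag{2.2}$$
Let $W=H^1(\Omega)\times L^2(\Omega)$ and $H^2_N=\{u\in H^2(\Omega):\partial_\nu u=0\}$.

### Well-posedness

**Lemma 3.** *Let $0\le a\in L^\infty(\partial\Omega)$, $d\in L^\infty(\Omega)$, $f=(f_1,f_2)\in L^2(0,T;W)$ and $h\in L^2((0,T)\times\partial\Omega)$. For initial data in $W$, the problem*
$$y_t=w+f_1,\qquad w_t=c^2\Delta y-dw+f_2,\qquad\partial_\nu y+aw=\sqrt a\,h$$
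*has a unique weak solution in $C([0,T];W)$, and*
$$\sup_t\|(y,w)\|_W+\|\sqrt a\,w\|_{L^2((0,T)\times\partial\Omega)}\le C\big(\|(y,w)(0)\|_W+\|f\|_{L^1(0,T;W)}+\|h\|_{L^2}\big).$$
*Here the trace of $w$ means $\partial_t(y|_{\partial\Omega})-f_1|_{\partial\Omega}$.*

*Proof.* After mollification in time, $w$ takes values in $H^1$ and is an admissible test function. This gives
$$\frac{d}{dt}\big(\|y\|_{H^1}^2+\|w/c\|^2\big)+\|\sqrt a\,w\|_{L^2(\partial\Omega)}^2\le C\|(y,w)\|_W\big(\|(y,w)\|_W+\|f\|_W\big)+\|h\|^2_{L^2(\partial\Omega)}.$$
Gronwall's inequality gives the estimate and uniqueness.

For $h=0$, existence follows from the Lumer–Phillips theorem and Duhamel's formula. If $h$ is smooth in time, reduce to that case by subtracting from $y$ the solution of $(1-\Delta)y_h=0$, $\partial_\nu y_h=\sqrt a\,h$. The general case follows by density. ∎

Given $q\in L^2(0,T;H^1)$, solve (2.2) by Lemma 3. Then solve $\tilde q_t=\alpha\Delta\tilde q+\kappa b\tilde q+\kappa v$ with Neumann condition and initial value $q_0$. The map $q\mapsto\tilde q$ has Lipschitz constant $O(\sqrt T)$ on $L^2(0,T;H^1)$, so it is a contraction for small $T$. It depends continuously on $\kappa$.

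Iterating in time, we see that (2.1) defines a $C_0$-semigroup on $X$. The solution operator $X\to C([0,T];X)$ is norm continuous in $\kappa$. The standard smoothing estimate for the heat equation, with source $\kappa p_t\in L^2(Q_T)$, gives
$$\sup_{[0,T]}\|U\|_X^2+\int_0^T\Big(\|q\|_{H^1}^2+t\|q_t\|^2+t\|q\|_{H^2}^2\Big)dt\le C_T\|U_0\|_X^2,\tag{2.3}$$
uniformly for bounded $\kappa$. These solutions include those of [AM].

### The observability input

The geometry enters only through the following property.

**$(H_\kappa)$** There are $T\in(0,\tau)$, $C>0$ and $a\in L^\infty(\partial\Omega)$, with $a\ge\gamma$ and $a=0$ off $\Gamma$, such that all finite-energy solutions of
$$u_{tt}-c^2\Delta u+\kappa bu_t=0,\qquad\partial_\nu u+au_t=0\tag{2.4}$$
satisfy
$$\|(u,u_t)(0)\|_W\le C\big(\|\sqrt a\,u_t\|_{L^2(\Sigma_T)}+\|u\|_{L^2(Q_T)}\big).\tag{2.5}$$

We quote the following regularity theorem from [BLR, §§2–3 and 5]. It combines their lifting lemma at non-diffractive points with forward propagation of Sobolev regularity along generalized rays. Both allow smooth lower-order terms.

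> Assume (GCC) and let $T>\tau_0$. Let $w$ be an extendible distribution solving (2.4) on $Q_T$, with smooth coefficients and $a\ge0$. If $(w,\partial_\nu w)\in H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ on $\Sigma_T$, then $w\in H^s(I\times\Omega)$ for every interval $I\Subset(\tau_0,T)$.

**Lemma 4.** *Under the hypotheses of Theorem 1, $(H_\kappa)$ holds for every $\kappa\ge0$.*

*Proof.* Choose $T\in(\tau_0,\tau)$, an open interval $I\Subset(\tau_0,T)$, and a smooth $a\ge\gamma$ with $\{a>0\}=\Gamma$.

Consider the solutions $w\in H^{-1}(Q_T)$ of (2.4) with $\sqrt a\,w\in L^2(\Sigma_T)$. They form a Banach space, since traces of solutions on a noncharacteristic boundary depend continuously on the solution, as distributions. They satisfy $\partial_\nu w=-aw_t\in H^{-1}_{\rm loc}(\Sigma_T)$. The quoted theorem with $s=0$ and the closed graph theorem give
$$\|w\|_{L^2(I\times\Omega)}\le C\big(\|\sqrt a\,w\|_{L^2(\Sigma_T)}+\|w\|_{H^{-1}(Q_T)}\big).$$

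Taking $w=u_t$ bounds $\|u_t\|_{L^2(I\times\Omega)}$ by the right side of (2.5). Testing (2.4) with $\chi(t)^2c^{-2}\bar u$, for a real cutoff $0\ne\chi\in C_c^\infty(I)$, gives the same bound for $\|\chi\nabla u\|_{L^2(Q_T)}$. Hence $\|(u,u_t)(t_*)\|_W$ obeys this bound at some $t_*\in I$.

The energy identity and Gronwall's inequality carry the bound back to $t=0$. The boundary term in that identity is at most $\|\sqrt a\,u_t\|^2_{L^2(\Sigma_T)}$. ∎

By Lemma 3, (2.5) is stable under small $L^\infty$ perturbations of $\kappa b$. Thus, for small $\kappa$, Lemma 4 also holds with merely Lipschitz $\alpha$.

From here to the end of Section 5 we assume only $(H_\kappa)$ and the standing Lipschitz regularity. The time $T$ is the one in $(H_\kappa)$.

**Lemma 5.** *Let $U^j$ solve (2.1) with parameters $\kappa_j\to\kappa$. Suppose that $U^j_0\rightharpoonup0$ in $X$ and $\|p_t^j\|_{L^2(\Sigma_T)}\to0$. Then*
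$$\|p_0^j\|_{H^1}+\|p_1^j-bq_0^j\|\to0.$$

*Proof.* The solutions converge weakly to zero. By (2.3) and Rellich's theorem, $p^j\to0$ in $L^2(Q_T)$, and $q^j\to0$ in $L^2((\delta,T)\times\Omega)$ for each $\delta>0$. Interpolation with the $H^2$ bound gives $q^j\to0$ in $L^2(\delta,T;H^1)$.

On $(0,\delta)$, the $L^2_tL^2_x$ and $L^1_tH^1_x$ norms of $q^j$ are $O(\sqrt\delta)$. Using also $\|q\|^2_{L^2(\partial\Omega)}\le C\|q\|\|q\|_{H^1}$, we obtain
$$q^j\to0\quad\text{in }L^2(Q_T),\quad L^1(0,T;H^1)\quad\text{and}\quad L^2(\Sigma_T).$$

Let $u^j$ solve (2.4) with data $(p^j,v^j)(0)$. Then $(y,w)=(p^j-u^j,v^j-u^j_t)$ solves the problem of Lemma 3 with zero initial data, $d=\kappa b$, and
$$f_1=bq^j,\qquad f_2=(\kappa-\kappa_j)bv^j-\kappa_jb^2q^j,\qquad\sqrt a\,h=(a-\gamma)p^j_t-abq^j.$$
Since $0\le a-\gamma\le a$, these sources tend to zero in the norms of that lemma. Thus $y\to0$ in $L^2(Q_T)$ and $\sqrt a\,w\to0$ in $L^2(\Sigma_T)$.

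It follows that $u^j\to0$ in $L^2(Q_T)$ and that $\sqrt a\,u^j_t=\sqrt a\,(p^j_t-bq^j-w)\to0$ in $L^2(\Sigma_T)$. Now apply (2.5). ∎

## 3. An elliptic Carleman estimate

The next estimate is of a standard type. We include a proof, using the two-weight device of Fursikov and Imanuvilov [FI].

**Lemma 6.** *Let $\Gamma_0\subset\partial\Omega$ be nonempty and open. There is a real $\phi\in C^2(\overline\Omega)$ such that, for all large $s$,*
$$s^{3/2}\|e^{s\phi}u\|\le C\|e^{s\phi}\Delta u\|\qquad\text{for all }u\in H_N^2\text{ with }u|_{\Gamma_0}=0.\tag{3.1}$$
*Consequently, a vector $\mathbf u\in(H_N^2)^m$ with $\mathbf u|_{\Gamma_0}=0$ and $|\Delta\mathbf u|\le C|\mathbf u|$ is zero.*

*Proof.* We may take $u$ real. Push a small part of $\Gamma_0$ outward to obtain a smooth connected domain $\tilde\Omega\supset\Omega$. The zero extension of $u$ lies in $H^2(\tilde\Omega)$ and satisfies the Neumann condition on $\partial\tilde\Omega$.

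By [FI, Lemma 1.1], there is $\psi\in C^2(\overline{\tilde\Omega})$, positive inside and zero on the boundary, whose critical points all lie in a prescribed interior ball. Choose that ball outside $\overline\Omega$.

For each of the two weights $\phi=\phi_\pm=e^{\pm\beta\psi}$, put $w=e^{s\phi}u$, $g=\beta^2\phi|\nabla\psi|^2$ and
$$P_1w=\Delta w+s^2|\nabla\phi|^2w,\qquad P_2w=-2s\nabla\phi\cdot\nabla w-2sgw.$$
Then $P_1w+P_2w=e^{s\phi}\Delta u-s(2g-\Delta\phi)w$. Integration by parts over $\tilde\Omega$ gives
$$
\begin{aligned}
\int P_1w\,P_2w={}&s\int\Big(2\phi''(\nabla w,\nabla w)+(2g-\Delta\phi)|\nabla w|^2+2w\nabla g\cdot\nabla w\Big)\\
&+s^3\int\Big(\operatorname{div}(|\nabla\phi|^2\nabla\phi)-2g|\nabla\phi|^2\Big)w^2\\
&+\int_{\partial\tilde\Omega}\Big(s\phi_\nu(|\nabla w|^2-2w_\nu^2)-2sgww_\nu-s^3\phi_\nu^3w^2\Big).
\end{aligned}
$$
We have $\phi''=\beta^2\phi\,\nabla\psi\otimes\nabla\psi+O(\beta\phi)$. So the quadratic form in $\nabla w$ on the first line is at least $\phi(\beta^2|\nabla\psi|^2-C\beta)|\nabla w|^2$. The coefficient on the second line is $\phi^3(\beta^4|\nabla\psi|^4+O(\beta^3))$. Fix $\beta$ so large that both are positive on $\overline\Omega$.

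On $\partial\tilde\Omega$ we have $w=e^su$ and $w_\nu=s\phi_\nu w$. Replacing $\phi_+$ by $\phi_-$ changes only the signs of $\phi_\nu$ and $w_\nu$ there. Hence the two boundary integrals cancel.

Add the two identities, use $2P_1w\,P_2w\le(P_1w+P_2w)^2$, and absorb the terms $O(s\|w\|\|\nabla w\|+s^2\|w\|^2)$. For large $s$ this gives
$$s^3\sum_\pm\|e^{s\phi_\pm}u\|^2\le C\sum_\pm\|e^{s\phi_\pm}\Delta u\|^2.$$
Since $\phi_-\le\phi_+$, (3.1) holds with $\phi=\phi_+$. The last assertion follows by summing over components and taking $s$ large. ∎

## 4. The invisible space is finite-dimensional

Since $\gamma$ vanishes off $\Gamma$, the term $\gamma p_t$ is zero as long as $p|_\Gamma=0$. So the invisible data are the same as for $\gamma=0$.

Let $e^{tA}$ be the semigroup of (2.1) with $\gamma=0$. The weak equations and elliptic regularity give
$$D(A)\subset H_N^2\times H^1\times H_N^2,\qquad A(p,\dot p,q)=\big(\dot p,\ c^2\Delta(p+q),\ \alpha\Delta q+\kappa\dot p\big).$$
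In particular, $A$ has compact resolvent. Define the closed subspaces
$$N_S=\{U_0\in X:\ \text{the first component of }e^{tA}U_0\text{ vanishes on }\Sigma_S\},\qquad N=N_\tau.$$

**Proposition 7.** *We have $N=N_\infty$, and $e^{tA}$ restricts to an analytic semigroup on $N$.*

*Proof.* Fix $\lambda_0$ in the resolvent set of $A$. We first claim that
$$\|V\|_X\le C\big(\|q\|+\|(\lambda_0-A)^{-1}V\|_X\big)\qquad\text{for }V=(p,\dot p,q)\in N_T.\tag{4.1}$$
Otherwise there are unit vectors in $N_T$ for which the right side tends to zero. They converge weakly to zero. By Lemma 5 they converge strongly, a contradiction.

Let $S>T$, $U_0\in N_S\cap D(A^2)$ and $U(t)=e^{tA}U_0$. For $0<t<\min(1,S-T)$ we have $AU(t)=(p_t,p_{tt},q_t)(t)\in N_T$. So (4.1) gives
$$\|AU(t)\|_X\le C\big(\|q_t(t)\|+\|U_0\|_X\big).\tag{4.2}$$
Put $\mathcal E(t)=\|\alpha^{-1/2}q_t(t)\|^2$. From $q_{tt}=\alpha\Delta q_t+\kappa p_{tt}$ and (4.2), we get $\mathcal E'\le C(\mathcal E+\|U_0\|_X^2)$. Therefore
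$$(t^2\mathcal E)'\le C(t\mathcal E+\|U_0\|_X^2).$$
Integrating and using (2.3) yields $t^2\mathcal E(t)\le C\|U_0\|_X^2$. Hence
$$\|Ae^{tA}U_0\|_X\le\frac Ct\|U_0\|_X,\qquad0<t<\min(1,S-T),\tag{4.3}$$
with $C$ independent of $S$.

For general $U_0\in N_S$, average $e^{rA}U_0$ against a mollifier supported in $0<r<\delta$. The averages lie in $N_{S-\delta}\cap D(A^2)$ and converge to $U_0$. The graph of $A$ is weakly closed, so $e^{tA}U_0\in D(A)$ and (4.3) still holds. Moreover $Ae^{tA}U_0\in N_{S-t}$.

Now let $U_0\in N$ and $0<t_0<\min(1,\tau-T)$. Applying (4.3) $k$ times, with step $t_0/k$, gives
$$\|A^ke^{t_0A}U_0\|_X\le(Ck/t_0)^k\|U_0\|_X.$$
For $t\ge t_0$ the same bound holds for $\partial_t^kU(t)$, multiplied by $\|e^{(t-t_0)A}\|$. So $U$ is real analytic on $(t_0,\infty)$.

The trace $p|_\Gamma$ vanishes on $(0,\tau)$, and hence for all $t>0$. Thus $N=N_\infty$, which is invariant under the semigroup. Finally, (4.3) on $N$ is the standard criterion for an analytic semigroup [Pa, §2.5]. ∎

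**Proposition 8.** *The space $N$ is finite-dimensional.*

*Proof.* Let $A_N$ generate the restricted semigroup, and let $R(\lambda)=(\lambda-A_N)^{-1}$. This resolvent is compact. By analyticity, there is $\delta\in(0,1)$ such that $R(\lambda)$ exists and
$$\|\lambda R(\lambda)\|\le C\qquad\text{for large }|\lambda|\text{ with }\operatorname{Re}\lambda\ge-\delta|\lambda|.\tag{4.4}$$

*Step 1: an estimate in the remaining sector.* Let $\operatorname{Re}\lambda\le-\delta\ell$, where $\ell=|\lambda|$ is large. Let $V=(p,\dot p,q)\in D(A_N)$ and $(\lambda-A)V=F=(f_1,f_2,f_3)$. Then $p,q\in H_N^2$, $p|_\Gamma=0$ and $\dot p=\lambda p-f_1$. Put
$$\eta=q-\kappa p\in H^2_N,\qquad z=\lambda p-b\eta\in H^1.$$
The resolvent equations become
$$c^2\Delta p=\lambda z+G_1,\qquad\alpha\Delta q=\lambda\eta+G_2,\tag{4.5}$$
where $G_2=\kappa f_1-f_3$ and $G_1=-\lambda f_1-f_2-bG_2$.

Take $\phi$ from Lemma 6 with $\Gamma_0=\Gamma$, and set
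$$s=\ell^{3/4},\qquad\|u\|_*=\|e^{s\phi}u\|,\qquad Z=\|\nabla z\|_*+\ell\|z\|_*,\qquad G=\|G_1\|_*+\|G_2\|_*.$$
Green's formula gives $\|\nabla\eta\|_*\le C(s\|\eta\|_*+\|\Delta\eta\|_*)$. With (4.5) and the definition of $z$, we obtain
$$
\begin{gathered}
\|\Delta p\|_*\le C(Z+G),\qquad\|\eta\|_*\le C(\ell\|p\|_*+Z/\ell),\\
\|\Delta\eta\|_*+\|\nabla\eta\|_*\le C(\ell\|\eta\|_*+Z+G).
\end{gathered}\tag{4.6}
$$
Both $p$ and $\eta$ satisfy the Neumann condition. So for every $\varphi\in H^1$,
$$\int\nabla z\cdot\nabla\varphi+\lambda^2\int c^{-2}z\varphi=-\lambda\int c^{-2}G_1\varphi-\int\eta\nabla b\cdot\nabla\varphi+\int(b\Delta\eta+\nabla b\cdot\nabla\eta)\varphi.$$
Choose $\varphi=e^{2s\phi}\bar z$. The left side becomes
$$\|\nabla z\|_*^2+\lambda^2\|z/c\|_*^2+O(sZ^2/\ell).$$
For $x,y\ge0$ we have $|x+\lambda^2y|\ge\delta(x+\ell^2y)$, because $\operatorname{Re}\big(\bar\lambda(x+\lambda^2y)\big)=(x+\ell^2y)\operatorname{Re}\lambda$. Estimating the right side by (4.6), we find
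$$Z^2\le C\Big(\frac s\ell Z+\|\eta\|_*+G\Big)Z.$$
Since $s/\ell\to0$, this and the bound for $\|\eta\|_*$ in (4.6) give $Z\le C(\ell\|p\|_*+G)$ for large $\ell$. Lemma 6, applied to $p$ alone, now yields
$$\ell^{9/8}\|p\|_*\le C\|\Delta p\|_*\le C(\ell\|p\|_*+G).$$
After absorption, $\ell\|p\|_*+\|\Delta p\|_*+\|\eta\|_*\le CG$. Removing the weights, we conclude that
$$\|V\|_X\le Ce^{C|\lambda|^{3/4}}\|(\lambda-A_N)V\|_X.\tag{4.7}$$

*Step 2: conclusion.* The spectrum of $A_N$ consists of eigenvalues. By (4.4) and (4.7), it is therefore bounded. Outside a large disc, $\lambda R(\lambda)$ is holomorphic. It is $O(e^{C|\lambda|^{3/4}})$ in a sector of opening less than $\pi$, and it is bounded outside that sector and on its sides.

By the Phragmén–Lindelöf principle, $\lambda R(\lambda)$ is bounded near infinity. Hence it has a limit in operator norm as $\lambda\to\infty$. This limit is compact. It is also the identity of $N$, since $\lambda R(\lambda)\to I$ strongly as $\lambda\to+\infty$. Thus $\dim N<\infty$. ∎

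## 5. Proof of Theorem 1

We need to track orders of vanishing at a boundary point, which we take as the origin. Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. For an integer $m\ge0$, write
$$[u]_m=\beta\quad\text{if}\quad u(x)=\beta\,\frac{\rho(x)^m}{m!}+O(|x|^{m+1/2})\quad\text{in }\Omega\text{ near }0.$$
When it exists, $[u]_m$ is unique, and then $[u]_k=0$ for $k<m$. The bracket is linear, and $[gu]_m=g(0)[u]_m$ for Lipschitz $g$.

**Lemma 9.** *Let $u\in H_N^2$ vanish on $\partial\Omega$ near $0$. If $[\Delta u]_m=\beta$, then $[u]_{m+2}=\beta$.*

*Proof.* Near $0$, let $\tilde u$ be the zero extension of $u-\beta\rho^{m+2}/(m+2)!$. Its Cauchy data on $\partial\Omega$ vanish, so $\tilde u\in H^2(B')$ for a small ball $B'$ about $0$. Also $f=\Delta\tilde u=O(|x|^{m+1/2})$.

We use a classical device of Bers [B]. Let $\Phi$ be the fundamental solution of $\Delta$. Let $\mathcal K(x,y)$ be $\Phi(x-y)$ minus its Taylor polynomial of degree $m+2$ in $x$ at $x=0$. The subtracted polynomial is harmonic in $x$, and $\mathcal K$ is jointly homogeneous of degree $2-n$.

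For $|x|=1$, the kernel is $O(|y|^{-n-m})$ as $y\to0$, is $O(|y|^{-n-m-1})$ as $y\to\infty$, and is integrable near $y=x$. By scaling,
$$w(x):=\int_{B'}\mathcal K(x,y)f(y)\,dy=O(|x|^{m+5/2}).$$
The function $\tilde u-w$ is harmonic. Hence $\tilde u=P+O(|x|^{m+5/2})$ for a polynomial $P$ of degree at most $m+2$. Near $0$, $\tilde u$ vanishes on an open exterior cone with vertex $0$. This forces $P=0$. ∎

**Proposition 10.** *If $U_0\in N$ satisfies $p_1=0$ and $q_0=\kappa p_0$ in $\omega$, then $U_0=0$.*

*Proof.* By Proposition 8, $N\subset D(A)$ and $AN\subset N$. Write $A^kU_0=(p_k,p_{k+1},q_k)$. Then $p_k,q_k\in H_N^2$, $p_k|_\Gamma=0$, and
$$c^2\Delta p_k=p_{k+2}+\kappa bp_{k+1}-bq_{k+1},\qquad\alpha\Delta q_k=q_{k+1}-\kappa p_{k+1}.\tag{5.1}$$
The functions $p_k,q_k$ span a finite-dimensional space. By (5.1), a basis $\mathbf u$ of this space satisfies $|\Delta\mathbf u|\le C|\mathbf u|$. Elliptic regularity gives $\mathbf u\in W^{2,r}(\Omega)$ for all $r<\infty$, so $\mathbf u\in C^{1,1/2}(\overline\Omega)$.

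We claim that every $q_k$ vanishes on $\Gamma_0=\Gamma\cap B$. Lemma 6 then gives $\mathbf u=0$, which proves the proposition.

If $\kappa=0$, then $q_0=0$ in $\omega$, and (5.1) gives $q_k=0$ in $\omega$ for all $k$.

Let $\kappa>0$, and suppose that $K$ is the least index with $q_K|_{\Gamma_0}\not\equiv0$. We have $K\ge1$, because $q_0=\kappa p_0=0$ on $\Gamma_0$. Choose the origin in $\Gamma_0$ and multiply $U_0$ by a constant so that $q_K(0)=1$. Then
$$[q_K]_0=1,\qquad[p_k]_1=0\quad\text{for all }k.$$
Lemma 9 applies to every $p_k$, and to $q_k$ for $k<K$. We show by induction that
$$\mathsf a_j=[p_{K-j}]_{j+1}\quad(0\le j\le K),\qquad\mathsf b_j=[q_{K-j}]_{j+1}\quad(1\le j\le K)$$
exist, and we compute them.

We know that $\mathsf a_0=0$. For $k=K-1$, (5.1) and Lemma 9 give
$$\mathsf a_1=-1/\alpha(0),\qquad\mathsf b_1=1/\alpha(0).$$
Let $2\le j\le K$. The existence of $\mathsf a_{j-1}$ and $\mathsf b_{j-1}$ implies
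$$[p_{K-j+1}]_{j-1}=[q_{K-j+1}]_{j-1}=0.$$
Also $[p_{K-j+2}]_{j-1}=\mathsf a_{j-2}$. So (5.1) with $k=K-j$ and Lemma 9 give
$$\mathsf a_j=\mathsf a_{j-2}/c(0)^2,\qquad\mathsf b_j=0.$$
In particular, $\mathsf a_j<0$ for odd $j$, and $\mathsf b_j\ge0$ for all $j$.

If $K$ is even, then $[p_1]_K=\mathsf a_{K-1}\ne0$. This contradicts $p_1=0$ in $\omega$.

If $K$ is odd, then $[q_0-\kappa p_0]_{K+1}=\mathsf b_K-\kappa\mathsf a_K>0$. This contradicts $q_0=\kappa p_0$ in $\omega$. The claim follows. ∎

**Proof of Theorem 1.** Part (b) follows from Lemma 4 and Propositions 8 and 10.

For (a), it suffices to prove, uniformly for $\kappa\in[0,\epsilon_1^2]$, that
$$\|U_0\|_X\le C\big(\|p\|_Y+\|p_1\|+\|q_0-\kappa p_0\|_{L^2(\omega)}\big).$$
Suppose this fails. Then there are parameters $\kappa_j$ and data with $\|U_0^j\|_X=1$ for which the expression in parentheses tends to zero. Pass to a subsequence with $\kappa_j\to\kappa$ and $U_0^j\rightharpoonup U_0$.

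The map from data to $p|_{\Sigma_\tau}\in L^2(\Sigma_\tau)$ is bounded and depends norm continuously on $\kappa$. So $U_0$ is invisible for the limiting parameter. It also satisfies $p_1=0$, and $q_0=\kappa p_0$ in $\omega$. By Proposition 10, $U_0=0$.

Lemma 5 now gives $p_0^j\to0$ in $H^1$ and $p_1^j-bq_0^j\to0$ in $L^2$. Since $p_1^j\to0$ and $b$ is bounded below, $U_0^j\to0$ in $X$. This is a contradiction. ∎

## 6. Proof of Theorem 2

Now $b$ is constant. Let $L=-\alpha\Delta$ with domain $H_N^2$. This operator is self-adjoint and nonnegative on $L^2(\alpha^{-1}dx)$, with compact resolvent. By Lemma 6, no eigenfunction of $L$ vanishes on a nonempty open part of $\partial\Omega$.

The operator $A$ commutes with the spectral projections of $L$. On the component with eigenvalue $\mu$, it acts as a $3\times3$ matrix with characteristic polynomial
$$\mathcal D(\lambda,\mu)=(\lambda^2+b\mu)(\lambda+\mu)+\kappa b\lambda\mu=b\mu^2+\big(\lambda^2+b(1+\kappa)\lambda\big)\mu+\lambda^3.$$

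### Part (a)

As in Section 4, we may take $\gamma=0$. Let $\hat p(\lambda)$ be the Laplace transform of the pressure, for large real $\lambda$. Since $p=0$ on $\Sigma_\tau$, we have $\hat p|_\Gamma=O(e^{-\tau\lambda})$ in $L^2(\Gamma)$.

By (1.2), the transformed equations are
$$\lambda^2\hat p+bL(\hat p+\hat q)=\lambda p_0,\qquad(\lambda+L)\hat q=\kappa\lambda\hat p.$$
Hence $\hat p=\lambda(\lambda+L)\mathcal D(\lambda,L)^{-1}p_0$.

Factor $\mathcal D(\lambda,\mu)=b(\mu+\sigma_1)(\mu+\sigma_2)$. For large $\lambda$, the $\sigma_i$ are real and continuous in $\lambda$, with $\sigma_1\sim\lambda^2/b$ and $\sigma_2\sim\lambda$. The identity $\mathcal D(\lambda,-\lambda)=-\kappa b\lambda^2$ shows that $\lambda-\sigma_2\to\kappa b$. Partial fractions give
$$\hat p=r_1(L+\sigma_1)^{-1}p_0+r_2(L+\sigma_2)^{-1}p_0,\qquad r_1\sim\frac\lambda b,\quad r_2\sim\frac{\kappa b}\lambda.\tag{6.1}$$

Take $0\le\chi\in C_c^\infty(B)$ equal to $1$ on a nonempty open set $\Gamma'\subset\Gamma$. Let $y=(L+\sigma_1)^{-1}p_0$, and test its equation with $\alpha^{-1}e^{2\delta\lambda\chi}\bar y$. Since $\chi p_0=0$,
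$$\|\nabla(e^{\delta\lambda\chi}y)\|^2+\int\Big(\frac{\sigma_1}\alpha-\delta^2\lambda^2|\nabla\chi|^2\Big)|e^{\delta\lambda\chi}y|^2=\operatorname{Re}\int\alpha^{-1}p_0\bar y.$$
For a small fixed $\delta>0$, this bounds $e^{\delta\lambda\chi}y$ in $H^1$. So $y|_{\Gamma'}=O(e^{-\delta\lambda})$.

Because $\kappa>0$, (6.1) now gives, for some $\delta'>0$,
$$\|(L+\sigma)^{-1}p_0\|_{L^2(\Gamma')}=O(e^{-\delta'\sigma})\qquad(\sigma\to+\infty).$$
The function inside the norm is the Laplace transform of the bounded continuous function $t\mapsto e^{-tL}p_0|_{\Gamma'}$. By the classical support theorem for Laplace transforms, this decay forces that function to vanish on $(0,\delta')$. By analyticity it vanishes for all $t>0$.

Letting $t\to\infty$ and inducting on the eigenvalues, we see that every spectral component of $p_0$ vanishes on $\Gamma'$. So every component is zero, and $p_0=0$. By (1.2), all the data vanish. ∎

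### Part (b)

Suppose that $\mathcal D(\lambda,\cdot)$ has two distinct positive roots $\mu_1,\mu_2$. Then
$$\lambda^3=b\mu_1\mu_2>0,\qquad\lambda^2+b(1+\kappa)\lambda=-b(\mu_1+\mu_2)<0.$$
These relations force $\lambda=re^{\pm2\pi i/3}$, with $r=b(1+\kappa)$ and $b(\mu_1+\mu_2)=r^2$. Therefore
$$1+\kappa=\frac{(\mu_1+\mu_2)^2}{\mu_1\mu_2}>4.$$
This is impossible when $\kappa\le3$.

Let $(p,\lambda p,q)\in N$ be an eigenvector of $A$ with $\lambda\ne0$. Since $\mathcal D(\lambda,0)\ne0$, the preceding paragraph shows that its components lie in a single eigenspace of $L$, with $\mu>0$. As $p|_\Gamma=0$, we get $p=0$. Then $(\lambda^2+b\mu)p+b\mu q=0$ gives $q=0$, a contradiction.

Since $N$ is finite-dimensional, $A_N$ is therefore nilpotent. But $\mathcal D(0,\mu)\ne0$ for $\mu>0$, so all elements of $N$ are constant in $x$. Hence $N=\{(0,0,\text{const})\}$.

Subtracting such a stationary solution, we may assume $\int_\Omega q_0=0$. The closed subspace $\{p_1=0,\ \int_\Omega q_0=0\}$ meets $N$ only in $0$. The contradiction argument that proved Theorem 1(a), applied in this subspace, gives the estimate. ∎

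### Part (c)

Let $\xi_1\ne\xi_2$ be positive Neumann eigenvalues of $-\Delta$ in the unit ball, with real radial eigenfunctions $e_1,e_2$. Normalize them to equal $1$ on the sphere. Define
$$1+\kappa=\frac{(\xi_1+\xi_2)^2}{\xi_1\xi_2},\qquad r=\sqrt{\xi_1+\xi_2},\qquad\alpha=\frac{1+\kappa}r,\qquad\lambda=re^{2\pi i/3}.$$
With $c=1$ we have $b(1+\kappa)=r$, and so $\mathcal D(\lambda,\alpha\xi)=\alpha(\xi-\xi_1)(\xi-\xi_2)$. It follows that
$$p=\operatorname{Re}\Big(\frac i\lambda e^{\lambda t}\Big)(e_1-e_2),\qquad q=\operatorname{Re}\Big(i\kappa e^{\lambda t}\Big(\frac{e_1}{\lambda+\alpha\xi_1}-\frac{e_2}{\lambda+\alpha\xi_2}\Big)\Big)$$
solves (2.1) for any $\gamma$. The pressure vanishes on the whole boundary at all times. Its initial data are
$$p_1=0,\qquad p_0=\frac{\sqrt3}{2r}(e_1-e_2)\ne0.$$

The positive radial eigenvalues are the squares of the positive zeros of $J_{n/2}$, so the $j$-th one is asymptotic to $\pi^2j^2$. Their ratios are therefore dense in $(0,\infty)$. Hence the resulting values $\epsilon=\sqrt\kappa$ are dense in $(\sqrt3,\infty)$. ∎
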